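\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Xbar}{\overline{X}}

\begin{document}
\title{A short proof of error covariance domination\\ for the local ensemble Kalman filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
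The local ensemble Kalman filter (LEnKF) tracks a state of high dimension $d$ with a small ensemble by assimilating only nearby observations. A theorem of Tong asserts that, for linear systems, its error covariance is dominated at most times by the truncated ensemble covariance, provided the ensemble size is of order $\log d$ and the covariance has a stable localized structure. We give a short, self-contained proof that uses no property of the Kalman gain except its bandwidth. The theorem cannot be proved exactly as printed. Besides containing three misprints, it rests on treating the truncated covariance as positive semidefinite, and an example on expander graphs shows that it is false for a general distance. We prove it with one additional term, proportional to the frequency with which the truncated covariance has a substantially negative eigenvalue. This term vanishes under the positivity used in the original argument. On grids of dimension at most three it has the same order as the other terms.
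\end{abstract}

\section{Introduction}
In data assimilation, a model forecast is corrected each time new observations arrive. The ensemble Kalman filter (EnKF) \cite{Eve03} computes the correction from the covariance of $K$ simulated states. In geophysical problems $K$ is far below the state dimension $d$, and most entries of this covariance are sampling noise. Localization \cite{HM98,HKS07} responds by letting an observation act only on components close to it.

Whether such a filter reports its own error correctly is a delicate question, because each sampling error enters all later gains. Majda and Tong \cite{MT18} studied it for systems of low effective dimension. For the local EnKF (LEnKF), the main theorem of Tong \cite[Theorem 2.4]{Tong} states that the truncated ensemble covariance dominates the error covariance with probability $1-O(\delta)$ in time average, with $K$ logarithmic in $d$. Later work treats a continuous time filter with complete observations \cite{dWT19}, a single assimilation step \cite{AS22}, and square root filters for weakly coupled systems without model noise \cite{CSW26}. Those results concern different settings, and we know of no second proof of Tong's theorem.

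The proof in \cite{Tong} estimates the ensemble at time $n+1$ from the ensemble at time $n$. For this it needs a norm bound for the local Kalman gain and a proof that the local update reduces each variance. It also uses the Hanson--Wright inequality and a lemma that integrates the resulting tails. Our simplification is to use the localization hypothesis at time $n+1$ as well. The conditional mean of the next ensemble covariance already bounds the sampling variances, the rows of the error propagator, and the entries that cross the truncation boundary. The formula for the gain is then irrelevant, and one Gaussian integral settles the sampling error.

Informally, the results are these.
\begin{enumerate}
\item For every banded gain, the frequency with which domination fails is $O(\delta)$, plus a multiple of the frequency $\pi_T$ with which the truncated covariance is substantially indefinite (Theorem \ref{thm:main}).
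\item Apart from the $\pi_T$ term, this implies the bound of \cite{Tong}, once three misprints in its hypotheses are corrected (Corollary \ref{cor:tong}).
\item In Euclidean or periodic geometry of dimension at most three, the $\pi_T$ term is also $O(\delta)$ (Theorem \ref{thm:grid}).
\item For a general distance, the statement without the $\pi_T$ term is false (Section \ref{sec:examples}). So we do not prove the printed statement, and no proof of it exists.
\end{enumerate}

Several ideas are borrowed. From \cite{Tong} we take the splitting into sampling error and localization inconsistency, the inequality \eqref{eqn:absorb}, and the logarithm of a domination ratio as a Lyapunov function. Controlling a banded sample covariance through its largest entry is due to Bickel and Levina \cite{BL08}. The chi-square computation is standard, see \cite{LM00}. That truncation can destroy positivity, while a positive definite taper preserves it, is discussed in \cite{FB07,BL08}.

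Section \ref{sec:main} gives the setup and the statements, and Section \ref{sec:examples} the counterexamples. The whole proof of Theorem \ref{thm:main} is in Sections \ref{sec:concen}, \ref{sec:incon} and \ref{sec:proof}. Section \ref{sec:grid} treats Euclidean geometry, and Section \ref{sec:conclude} lists what remains open.

\section{Main Results}
\label{sec:main}
\subsection{Problem Setup}
We keep the norms of \cite{Tong}: $\|A\|$ is the $l_2$ operator norm, $\|A\|_1$ the largest absolute row sum, and $\|A\|_\infty$ the largest absolute entry. The entrywise product is $\circ$, and $\preceq$ is the positive semidefinite order. If $S$ is symmetric with at most $b$ nonzero entries in each row, then
\begin{equation}
\label{eqn:rows}
\|S\|\le\|S\|_1\le b\|S\|_\infty .
\end{equation}
The indices $1,\dots,d$, with $d\ge2$, carry a distance $\dist$. A matrix has bandwidth $l$ if its $(i,j)$ entry vanishes whenever $\dist(i,j)>l$. The volume constants are
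\[
\calB_l=\max_i\#\{j:\dist(i,j)\le l\},\qquad
\calB_{L,l}=\max_i\#\{j:|\dist(i,j)-L|\le 2l\}.
\]

\subsubsection*{The system and the filter}
The signal and the observations are
\[
X_{n+1}=A_nX_n+b_n+\xi_{n+1},\qquad Y_n=HX_n+\zeta_n,
\]
where $\xi_{n+1}\sim\mathcal N(0,\Sigma_n)$ and $\zeta_n\sim\mathcal N(0,\sigma_o^2I_q)$. The matrix $H$ selects $q$ distinct components, so $HH^T=I_q$. We assume that
\begin{equation}
\label{eqn:model}
A_n,\Sigma_n\text{ have bandwidth }l,\qquad \|A_n\|\le M_A,\qquad \Sigma_n\succeq m_\Sigma I\succ0 .
\end{equation}
Given a gain $\Khat_n$, put
\[
F_n=A_n(I-\Khat_nH),\qquad N_n=\sigma_o^2A_n\Khat_n\Khat_n^TA_n^T+\Sigma_n .
\]
With inflation $r>1$, the LEnKF updates its forecast mean $\Xbar_n$ and forecast spread $x_n^{(k)}$ by
\begin{align*}
\Xbar_{n+1}&=F_n\Xbar_n+A_n\Khat_nY_n+b_n,\\
x_{n+1}^{(k)}&=\sqrt r\,\big(F_nx_n^{(k)}+A_n\Khat_n\zeta_n^{(k)}+\xi_{n+1}^{(k)}\big),\qquad k=1,\dots,K.
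\end{align*}
Here $\zeta_n^{(k)},\xi_{n+1}^{(k)}$ are copies of $\zeta_n,\xi_{n+1}$. All noises are independent of one another and of the initial data. The ensemble covariance is $\Chat_n=\frac1K\sum_kx_n^{(k)}(x_n^{(k)})^T$. We write $\E_n$ for conditioning on the spread up to time $n$, and $\E_S$ for conditioning on the initial spread and all the ensemble noises.

\subsubsection*{Localization}
All we assume about the gain is that
\begin{equation}
\label{eqn:gain}
\Khat_n\text{ is a function of the spread up to time }n,\text{ and }\Khat_nH\text{ has bandwidth }l.
\end{equation}
The domain localization of \cite{Tong} has this property. There, row $i$ of $\Khat_n$ is row $i$ of $C^iH^T(\sigma_o^2I_q+HC^iH^T)^{-1}$, where $C^i$ is $\Chat_n$ with the rows and columns farther than $l$ from $i$ set to zero. The inverted matrix does not couple observations within distance $l$ of $i$ to the others, and the columns of $C^iH^T$ for the others are zero.

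Fix a radius $L\ge4l$ and let $[\bfD]_{i,j}=\unit_{\dist(i,j)\le L}$. The two matrices to be compared are
\[
P_n=\E_S(\Xbar_n-X_n)(\Xbar_n-X_n)^T\qquad\text{and}\qquad G_n=\Chat_n\circ\bfD .
\]
Since $\Xbar_{n+1}-X_{n+1}=F_n(\Xbar_n-X_n)+A_n\Khat_n\zeta_n-\xi_{n+1}$, we have
\begin{equation}
\label{eqn:recursions}
P_{n+1}=F_nP_nF_n^T+N_n,\qquad \E_n\Chat_{n+1}=rR_n,\quad\text{where } R_n=F_n\Chat_nF_n^T+N_n .
\end{equation}
The comparison allows an additive tolerance $\rho$ with
\begin{equation}
\label{eqn:rho}
0<\rho\le\big(\tfrac12-\tfrac1{2r}\big)\min\{m_\Sigma/M_A^2,\ \sigma_o^2\}.
\end{equation}

\subsection{Sampling error}
Given the past, the vectors $x_{n+1}^{(k)}$ are independent Gaussians with different means. The following bound is all we need about them.

\begin{thm}
\label{thm:concen}
Let $x_1,\dots,x_K$ be independent Gaussian vectors in $\reals^d$ with a common covariance and arbitrary means, and let $Z=\frac1K\sum_kx_kx_k^T$. If $0<\epsilon\le1$ and $K\ge72\epsilon^{-2}\log d$, then
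\[
\E\|Z-\E Z\|_\infty\le\epsilon\max_i[\E Z]_{i,i}.
\]
\end{thm}

\subsection{Localization inconsistency}
Truncation does not commute with the covariance update. The discrepancy is
\[
\Delta_n=F_nG_nF_n^T+N_n-R_n\circ\bfD .
\]
It is small under the structural hypothesis of \cite{Tong}.

\begin{defn}
Let $\Phi:[0,\infty)\to[0,1]$ be nonincreasing with $\Phi(0)=1$, and let $M_n$ be integrable random variables. The sequence $\Chat_n$ is $(M_n,\Phi,L)$-localized if
\[
|[\Chat_n]_{i,j}|\le M_n\Phi(\min\{\dist(i,j),L\})\qquad\text{for all }n,i,j.
\]
\end{defn}

\begin{prop}
\label{prop:incon}
Assume \eqref{eqn:model}, \eqref{eqn:gain}, \eqref{eqn:rho} and $L\ge4l$. Let $\Chat_n$ be $(M_n,\Phi,L)$-localized, and put $m_n=\E_nM_{n+1}$. Then
\begin{align}
\label{eqn:absorb}
\rho F_nF_n^T&\preceq(1-\tfrac1r)N_n,\\
\label{eqn:Fnorm}
r\max\{\|F_n\|^2,\|F_n\|_1^2\}&\le\calB_l^2m_n/\rho,\\
\label{eqn:incon}
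r\|\Delta_n\|&\le\calB_l^4\calB_{L,l}\Phi(L)\,m_n(1+M_n/\rho).
\end{align}
If $\calB_l=1$, then $\Delta_n=0$.
\end{prop}

\subsection{Main result: LEnKF performance}
Let $\chi_n$ be the indicator of the event that $G_n$ has an eigenvalue below $-\rho/2$, and define
\[
\Mbar_T=\frac1T\sum_{n=0}^{T-1}\E M_n,\qquad \pi_T=\frac1T\sum_{n=0}^{T-1}\E\chi_n .
\]

\begin{thm}
\label{thm:main}
Let $0<\delta\le1$, and suppose that
\begin{enumerate}[1)]
\item the system and the gain satisfy \eqref{eqn:model} and \eqref{eqn:gain};
\item $P_0\preceq r_0(G_0+\rho I)$ for some $r_0>0$, where $\rho$ satisfies \eqref{eqn:rho};
\item $\Chat_n$ is $(M_n,\Phi,L)$-localized;
\item $L\ge4l$, and either $\calB_l^4\calB_{L,l}\Phi(L)\le\delta^2$ or $\calB_l=1$;
\item $K\ge72\,\calB_L^2\delta^{-2}\log d$.
\end{enumerate}
Then for every $T\ge1$, with $\log^+=\max\{\log,0\}$,
\begin{equation}
\label{eqn:main}
\frac1T\sum_{n=1}^{T-1}\Prob(P_n\not\preceq G_n+\rho I)
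\le\frac{\log^+r_0}{T\log r}
+\Big(1+\frac1{\log r}\Big)\Big(\frac{6\delta\Mbar_T}{\rho}+\pi_T\log\Big(1+\frac{\calB_L^3}{\delta^2}\Big)\Big).
\end{equation}
\end{thm}

The last term is sharp up to its coefficient. Indeed, if $M_A\ge1$ and $n\ge1$, then $P_n\succeq m_\Sigma I\succeq2\rho I$, so domination forces $\chi_n=0$. The left side of \eqref{eqn:main} is therefore at least $\pi_T-1/T$.

\subsection{The original statement}
\label{sec:compare}
Besides \eqref{eqn:model}, the bounds $\Sigma_n\preceq M_\Sigma I$ and $M_A^2\ge m_\Sigma$, and the localized structure, \cite[Theorem 2.4]{Tong} assumes
\begin{equation}
\label{eqn:tong}
L\ge4l,\qquad \Phi(L-2l)\le\frac{\delta^3}{\calB_{L,l}M_A^2\calB_l^6},\qquad
\Mbar_T\le\Mbar_T^*:=\frac{B_0\|\Chat_0\|+D_0}T+M_\infty ,
\end{equation}
with constants $B_0,D_0,M_\infty$. The last average is displayed there over the times $1,\dots,T$ and used over $0,\dots,T-1$; we follow the use. The conclusion is that, for $1<r_*<r$, the frequency
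\[
f_T=\frac1T\sum_{n=0}^{T-1}\Prob\big(P_n\not\preceq r_*(G_n+\rho I)\big)
\]
is at most
\begin{equation}
\label{eqn:printed}
\frac{r_0}{T\log r_*}+\frac{\delta}{\log r_*}\Big[\Big(\frac{\calB_l^2M_A^2}\rho+\frac{2r^{1/3}}{(\rho\sigma_o)^{1/3}}\Big)\Mbar_T^*+\frac{M_\Sigma}\rho+\frac{2r^{1/3}\sigma_o^{2/3}}{\rho^{1/3}}\Big].
\end{equation}
The three remaining hypotheses are misprinted. We state them in the form that the proof in \cite{Tong} uses. Section \ref{sec:misprints} shows that each printed form makes the theorem false.
\begin{enumerate}[(i)]
\item The sample size satisfies $K>\frac{18}c(r\calB_L/\delta)^2\log d$. The printed condition has $\calB_l$ in place of $\calB_L$. The absolute constant $c$ is unspecified in \cite{Tong} and may be decreased; we take $c\le1/144$.
\item The tolerance satisfies \eqref{eqn:rho}. The printed condition has $M_A^2/m_\Sigma$ in place of $m_\Sigma/M_A^2$.
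\item Initially $P_0\preceq r_0(G_0+\rho I)$. The printed condition has $\Chat_0$ in place of $G_0$.
\end{enumerate}

\begin{cor}
\label{cor:tong}
Assume the hypotheses of \cite[Theorem 2.4]{Tong}, corrected as in (i)--(iii), with the upper bound $M_A$ taken to be at least $1$. Then for $1<r_*<r$,
\begin{equation}
\label{eqn:cor}
f_T\le\frac{r_0}{T\log r_*}+\frac{\delta\,\calB_l^2M_A^2\Mbar_T}{\rho\log r_*}
+\Big(1+\frac1{\log r}\Big)\pi_T\log\Big(1+\frac{36r^2\calB_L^3}{\delta^2}\Big).
\end{equation}
The first two terms together are at most \eqref{eqn:printed}.
\end{cor}

The normalization of $M_A$ matters only for matching constants. If $\delta\le M_A<1$, the same hypotheses imply those of Theorem \ref{thm:main} with $\delta/M_A$ in place of $\delta$.

Step 2 of the proof in \cite{Tong} bounds $G_{n+1}+tI$ by $(1+t/\rho)(G_{n+1}+\rho I)$ for a random $t\ge0$. This is valid when $G_{n+1}\succeq0$, but not in general. If all $G_n\succeq0$, then $\pi_T=0$ and Corollary \ref{cor:tong} gives the bound \eqref{eqn:printed} itself.

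\subsection{Euclidean geometry}
In the usual spatial models no positivity assumption is needed. Say that $\dist$ is \emph{Euclidean of dimension $p$} if $\calB_s\le c_0s^p$ for all $s\ge1$, and there are points $z_1,\dots,z_d$ in some Euclidean space with
\[
\tfrac12\dist(i,j)\le\|z_i-z_j\|\le\dist(i,j).
\]
Subsets of $\mathbb Z^p$ qualify. So do periodic grids, by placing each cyclic coordinate on a circle. Put
\[
V=\max_i\sum_{j:\dist(i,j)\le L}(1+\dist(i,j)^2)\,\Phi(\dist(i,j)).
\]
Always $V\le(1+L^2)\calB_L$. If $\Phi$ decays exponentially, as in \cite[Theorem 2.5]{Tong}, then $V$ is bounded independently of both $L$ and $d$.

\begin{thm}
\label{thm:grid}
Let $\dist$ be Euclidean of dimension $p$, and let $\Chat_n$ be $(M_n,\Phi,L)$-localized. Then
\[
\pi_T\le C\,\Phi(L)^{2/(p+2)}\,\Mbar_T/\rho,
\]
where $C$ depends only on $c_0,p,V$. If $p\le3$ and the hypotheses of Corollary \ref{cor:tong} hold with $\delta\le1$, then
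\[
f_T\le\frac{r_0}{T\log r_*}+\Big(\frac{\calB_l^2M_A^2}{\log r_*}+C'\Big)\frac{\delta\Mbar_T}\rho ,
\]
where $C'$ depends only on $c_0,p,V,r$.
\end{thm}

\section{Counterexamples}
\label{sec:examples}
This section explains the changes to the statement and is not used in the proofs. Throughout, $r=2$, $\sigma_o=1$ and $r_0=1$. There are no observations, so $F_n=A_n$ and $N_n=\Sigma_n$. To have $q\ge1$, one may append a distant observed site on which $A_n$ vanishes, which leaves the other components unchanged.

\subsection{The additional term cannot be dropped}
We use the Ramanujan graphs of \cite{LPS88} for the prime $73$. These are $74$-regular graphs on arbitrarily many vertices $d$, whose adjacency eigenvalues, apart from the simple eigenvalue $74$, have modulus at most $2\sqrt{73}<74/4$. Let $\dist$ be the graph distance and let $J$ be $2/74$ times the adjacency matrix. Then $J$ has eigenvalue $2$ on constant vectors and norm at most $1/2$ on their orthogonal complement.

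Let $h$ be the largest integer with $3\cdot16^h\le d$, and put
\[
Q=I-J^2,\qquad \Sigma_n=\tfrac12Q^2,\qquad
A_n=\begin{cases}0&\text{if $h$ divides $n$},\\ J/\sqrt2&\text{otherwise}.\end{cases}
\]
Start from $P_0=\Chat_0=0$. We may take $l=4$, $L=16$, $M_A^2=2$, $m_\Sigma=9/32$, $M_\Sigma=9/2$ and $\rho=1/32$. Conditions (ii) and (iii) hold in both their printed and their corrected forms, and the volume constants are bounded uniformly in $d$. Given $\delta$, fix any $\Phi$ that satisfies \eqref{eqn:tong} with $\Phi(2)\ge1/2$ and $\Phi(L)>0$. Take any $K\ge288h^2\log d$ that meets the sample size condition.

For $n\ge1$, let $j\in\{1,\dots,h\}$ be congruent to $n$ modulo $h$. The members $x_n^{(k)}$ are independent centered Gaussians, and induction on $j$ gives $\E\Chat_n=Q-QJ^{2j}$. Separating the constant vectors from their complement,
\[
\|QJ^{2j}\|_\infty\le3\cdot4^j/d+4^{-j}\le2\cdot4^{-j}.
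\]
The diagonal entries of $\E\Chat_n$ are thus at most $2$, and Theorem \ref{thm:concen} gives $\E\|\Chat_n-\E\Chat_n\|_\infty\le1/h$. Hence $a_n=\|\Chat_n-Q\|_\infty$ satisfies
\begin{equation}
\label{eqn:an}
\sum_{n=0}^T\E a_n\le5+2T/h .
\end{equation}
Since $Q$ has bandwidth $2$ and norm $3$, the sequence $\Chat_n$ is localized with $M_n=6+a_n/\Phi(L)$. For large $d$, \eqref{eqn:an} gives the stability condition, over either range of times, with $B_0=0$, $D_0=5/\Phi(L)$ and $M_\infty=7$. As $T\to\infty$, the bound \eqref{eqn:printed} therefore tends to $\delta/\log r_*$ times a bounded quantity.

On the other hand, let $v$ be a constant unit vector. By \eqref{eqn:rows},
\[
v^TG_nv\le v^TQv+\calB_La_n=-3+\calB_La_n .
\]
So domination fails whenever $a_n\le1/\calB_L$. Markov's inequality and \eqref{eqn:an} give
\[
\liminf_{T\to\infty}f_T\ge1-2\calB_L/h,
\]
which tends to $1$ as $d\to\infty$. For small $\delta$ this contradicts \eqref{eqn:printed}, even with all the misprints corrected.

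\subsection{The misprints must be corrected}
\label{sec:misprints}
Let $\dist(i,j)=|i-j|$, $l=1$ and $\rho=1/8$. Let $\Phi$ equal a constant $\varepsilon\in(0,1]$ on $(0,\infty)$, small enough for \eqref{eqn:tong}, and choose $M_n$ minimal. Each example below uses the printed form of one of (i)--(iii) and has $\sup_n\E M_n\le6$. So \eqref{eqn:printed} is small when $T$ is large and $\delta$ is small. Yet domination fails at every time $1\le n<T$ with probability tending to $1$.
\begin{enumerate}[(i)]
\item Take $A_n=0$, $\Sigma_n=I$, $M_A=1$, zero initial data and $L=d-1$. By Theorem \ref{thm:concen}, $\E M_n\le3$ when $K$ is a large multiple of $\log d$, depending on $\delta$. For large $d$ we have $K<d$, so $G_n=\Chat_n$ is singular. But $P_n=I$ and $r_*\rho<1$.
\item Take $L=4$, $P_0=\rho I$, $\Chat_0=0$ and $\Sigma_n=mI$, with $A_n=2I$ for $n<T$ and $A_n=0$ afterwards. As $m\to0$, we have $\sup_n\E M_n\to0$, while $P_n\succeq4\rho I$ for $1\le n<T$.
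\item Take $L=4$, $A_n=I/2$, $\Sigma_n=I$ and $M_A=1$, and let all entries of $P_0=\Chat_0$ equal $\varepsilon$. Then $\E\Chat_n=2^{-n}\Chat_0+4(1-2^{-n})I$. For large $K$, Theorem \ref{thm:concen} gives $\E M_n\le6$, so $\E\|G_n\|\le6\calB_L$. But $\|P_n\|\ge4^{-n}\varepsilon d$, and we let $d\to\infty$.
\end{enumerate}

\section{Concentration of the sample covariance}
\label{sec:concen}
\begin{proof}[Proof of Theorem \ref{thm:concen}]
Rescale so that $\max_i[\E Z]_{i,i}=1$, the case of zero being trivial. Let $\mathcal U$ consist of the $d^2$ nonzero vectors $(\bfe_i\pm\bfe_j)/2$ with $i\le j$, and put $W_u=u^T(Z-\E Z)u$. For $u\in\mathcal U$ we have $u^T(\E Z)u\le1$. By polarization, $\|Z-\E Z\|_\infty\le2\max_{u\in\mathcal U}|W_u|$.

If $g\sim\mathcal N(a,v)$ with $v\le1$, and $|t|<1/2$, then the Gaussian integral gives
\[
\log\E e^{t(g^2-\E g^2)}=-\tfrac12\log(1-2tv)-tv+\frac{2t^2va^2}{1-2tv}\le\frac{t^2(v^2+2va^2)}{1-2|t|}.
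\]
Apply this to $u^Tx_k\sim\mathcal N(a_k,v)$ and sum over $k$. The mean $b$ of the $a_k^2$ satisfies $v+b\le1$, so $v^2+2vb\le1$. Therefore $\log\E e^{\pm tKW_u}\le Kt^2/(1-2t)$ for $0<t<1/2$. Bound the maximum of these $2d^2\le d^3$ exponentials by their sum and use Jensen's inequality. With $t=\epsilon/7$,
\[
\E\max_{u\in\mathcal U}|W_u|\le\frac{3\log d}{Kt}+\frac t{1-2t}\le\frac{7\epsilon}{24}+\frac\epsilon5<\frac\epsilon2 .\qedhere
\]
\end{proof}

\section{Error analysis of LEnKF}
\subsection{Localization inconsistency}
\label{sec:incon}
\begin{proof}[Proof of Proposition \ref{prop:incon}]
We drop the index $n$ from matrices and write $U=I-\Khat H$, so that $F=AU$. Since $HH^T=I_q$,
\[
FF^T\preceq2AA^T+2A\Khat\Khat^TA^T\preceq2\max\{M_A^2/m_\Sigma,\ \sigma_o^{-2}\}\,N .
\]
With \eqref{eqn:rho}, this is \eqref{eqn:absorb}.

Now apply $\E_n$ to the localization hypothesis at time $n+1$. By \eqref{eqn:recursions},
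\begin{equation}
\label{eqn:key}
r|[R]_{i,j}|\le m_n\Phi(\min\{\dist(i,j),L\}).
\end{equation}
As $\rho FF^T\preceq N\preceq R$, every row of $F$ has squared length at most $m_n/(r\rho)$. Both $A$ and $U$ have bandwidth $l$, so every row and column of $F$ has at most $\calB_l^2$ nonzero entries. The Cauchy--Schwarz inequality on the support of each row gives \eqref{eqn:Fnorm}.

We bound $\Delta$ by writing it in two ways. First, $\Delta=(R-R\circ\bfD)-F(\Chat-G)F^T$. Both differences involve only entries at distance greater than $L$, so \eqref{eqn:key} and \eqref{eqn:Fnorm} give
\begin{equation}
\label{eqn:entry}
r\|\Delta\|_\infty\le\Phi(L)m_n+r\|F\|_1^2\Phi(L)M_n\le\calB_l^2\Phi(L)\,m_n(1+M_n/\rho).
\end{equation}
Second, $\Khat\Khat^T=(\Khat H)(\Khat H)^T$, so $N$ has bandwidth $4l\le L$ and $N\circ\bfD=N$. Hence
\[
[\Delta]_{i,j}=\sum_{a,b,u,v}[A]_{i,a}[A]_{j,b}[U]_{a,u}[U]_{b,v}[\Chat]_{u,v}\big([\bfD]_{u,v}-[\bfD]_{i,j}\big).
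\]
In a nonzero term, $\dist(i,j)$ and $\dist(u,v)$ are both within $2l$ of $\dist(a,b)$, and exactly one of them exceeds $L$. This forces $|\dist(a,b)-L|\le2l$. Choosing $a$, then $b$, then $j$, we see that row $i$ of $\Delta$ has at most $\calB_l\calB_{L,l}\calB_l$ nonzero entries. So \eqref{eqn:entry} and \eqref{eqn:rows} give \eqref{eqn:incon}. If $\calB_l=1$, then $A$ and $U$ are diagonal and every term vanishes.
\end{proof}

\subsection{Error analysis}
\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\theta_n=\chi_n\calB_LM_n$ and $S_n=G_n+(\rho+\theta_n)I$. Since $\|G_n\|\le\calB_LM_n$, we always have $S_n\succeq\frac\rho2I$. Let $u_n$ be the least number $u\ge1$ with $P_n\preceq uS_n$. It is finite, and $\log u_0\le\log^+r_0$.

\medskip\noindent\textbf{Step 1: one update of the truncated covariance.}
By the definition of $\Delta_n$,
\[
r(F_nG_nF_n^T+N_n)-G_{n+1}=(rR_n-\Chat_{n+1})\circ\bfD+r\Delta_n .
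\]
The first term on the right has norm at most $\mu_n=\calB_L\|\Chat_{n+1}-rR_n\|_\infty$. Theorem \ref{thm:concen} with $\epsilon=\delta/\calB_L$, together with \eqref{eqn:key}, gives $\E_n\mu_n\le\delta m_n$. Define
\[
\eta_n=\mu_n+\delta^2m_n(1+M_n/\rho),\qquad \Lambda=1+\calB_L^3/\delta^2,\qquad \epsilon_n=\Lambda^{\chi_n}\eta_n .
\]
By Proposition \ref{prop:incon} and condition 4), we have $\mu_n+r\|\Delta_n\|\le\eta_n$ and
\[
r\theta_n\|F_n\|^2\le\chi_n\calB_L^3M_nm_n/\rho\le\chi_n(\Lambda-1)\eta_n .
\]
Therefore
\begin{equation}
\label{eqn:step1}
r\big(F_n(G_n+\theta_nI)F_n^T+N_n\big)\preceq G_{n+1}+\epsilon_nI .
\end{equation}

\noindent\textbf{Step 2: one update of the error covariance.}
Let $v=\max\{u_n,r\}$, so that $P_n\preceq vS_n$. By \eqref{eqn:absorb}, $v\rho F_nF_n^T+N_n\preceq(v-\frac vr+1)N_n\preceq vN_n$. Hence \eqref{eqn:recursions} and \eqref{eqn:step1} give
\begin{equation}
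\label{eqn:step2}
P_{n+1}\preceq v\big(F_n(G_n+\theta_nI)F_n^T+N_n\big)\preceq\max\{u_n/r,1\}\,(G_{n+1}+\epsilon_nI).
\end{equation}

\noindent\textbf{Step 3: counting the failures.}
We claim that
\begin{equation}
\label{eqn:drift}
\unit_{P_{n+1}\not\preceq G_{n+1}+\rho I}\,\log r\le\log\frac{u_n}{u_{n+1}}+(1+\log r)\log\Big(1+\frac{2\epsilon_n}\rho\Big).
\end{equation}
There are three cases, each read off from \eqref{eqn:step2}.
\begin{itemize}
\item If $\epsilon_n\le\rho$ and $u_n\le r$, then domination holds at time $n+1$, and $u_{n+1}=1\le u_n$.
\item If $\epsilon_n\le\rho$ and $u_n>r$, then $u_{n+1}\le u_n/r$.
\item If $\epsilon_n>\rho$, then $G_{n+1}+\epsilon_nI\preceq S_{n+1}+(\epsilon_n-\rho)I\preceq(2\epsilon_n/\rho)S_{n+1}$, so $u_{n+1}\le2\epsilon_nu_n/\rho$. The claim follows because $\log(1+2\epsilon_n/\rho)>1$.
\end{itemize}
Finally, use $\log(1+a+b)\le a+\sqrt b$ for $a,b\ge0$, together with $\sqrt{2m_nM_n}\le m_n+M_n$ and $\delta\le1$:
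\[
\log\Big(1+\frac{2\epsilon_n}\rho\Big)\le\chi_n\log\Lambda+\log\Big(1+\frac{2\eta_n}\rho\Big)
\le\chi_n\log\Lambda+\frac{2\mu_n+3\delta m_n+\delta M_n}\rho .
\]
The last fraction has expectation at most $\delta(5\E M_{n+1}+\E M_n)/\rho$. Sum \eqref{eqn:drift} over $n=0,\dots,T-2$. The first terms on the right telescope to at most $\log u_0$. Taking expectations and dividing by $T\log r$ gives \eqref{eqn:main}.
\end{proof}

\begin{rem}
The initial condition entered only through $u_0$. Since $S_0\succeq\frac\rho2I$, the theorem holds for any initial data if $\log^+r_0$ is replaced by $\E\log^+(2\|P_0\|/\rho)$.
\end{rem}

\subsection{Matching the original constants}
\begin{proof}[Proof of Corollary \ref{cor:tong}]
Since $P_n\succeq0$, the inequality $P_n\preceq G_n+\rho I$ implies $P_n\preceq r_*(G_n+\rho I)$. Time $0$ can be a failure only if $r_0>r_*$, so it contributes at most $\log^+r_0/(T\log r_*)$ to $f_T$. This settles $T=1$. As $2\log^+r_0\le r_0$, the first term of \eqref{eqn:cor} covers both time $0$ and the first term of \eqref{eqn:main}.

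Let $T\ge2$, $w=\calB_lM_A\ge1$ and $t=\log r$. For $n\ge1$ we have $\E M_n\ge rm_\Sigma\ge2r\rho$, so $\Mbar_T\ge r\rho$. We may assume that the second term of \eqref{eqn:cor} is less than $1$, and then $\delta w^2<te^{-t}$. We apply Theorem \ref{thm:main} with
\[
\delta'=\frac{\delta w^2}{6(1+t)}\in\Big[\frac\delta{6r},1\Big].
\]
Condition 5) follows from (i), because $72\cdot36\le18/c$. Condition 4) is automatic if $\calB_l=1$. Otherwise $w\ge2$, and \eqref{eqn:tong} together with $t(1+t)^2\le6e^t$ gives
\[
\frac{\calB_l^4\calB_{L,l}\Phi(L)}{\delta'^2}\le\frac{36\,\delta(1+t)^2}{w^6}\le\frac{36\,t(1+t)^2e^{-t}}{w^8}\le\frac{216}{256}.
\]
Since $6\delta'(1+1/t)=\delta w^2/\log r$, inequality \eqref{eqn:main} yields \eqref{eqn:cor}.
\end{proof}

\section{Positivity of the truncated covariance}
\label{sec:grid}
\begin{proof}[Proof of Theorem \ref{thm:grid}]
Write $\phi=\Phi(L)$. If $\phi=0$, then $G_n=\Chat_n\succeq0$ and $\pi_T=0$, so assume $\phi>0$. For $s\ge1$, the Gaussian kernel $[W]_{i,j}=\exp(-\|z_i-z_j\|^2/s^2)$ is positive semidefinite. By the Schur product theorem, so is $\Chat_n\circ W$. Moreover
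\[
1-[W]_{i,j}\le\frac{\dist(i,j)^2}{s^2},\qquad
\|W\|_1\le\sum_{k\ge0}\calB_{(k+1)s}\,e^{-k^2/4}\le c_1s^p,
\]
where $c_1$ depends only on $c_0$ and $p$. Use the first bound for $\dist(i,j)\le L$ and the second for $\dist(i,j)>L$:
\[
\|G_n-\Chat_n\circ W\|\le\|G_n-\Chat_n\circ W\|_1\le M_n(Vs^{-2}+c_1\phi s^p).
\]
Taking $s=\phi^{-1/(p+2)}$ gives $G_n\succeq-(V+c_1)\phi^{2/(p+2)}M_nI$. Markov's inequality now gives the bound on $\pi_T$, with $C=2(V+c_1)$.

For the second claim, $\calB_L\le V/\phi$ by the definition of $V$, and $\phi\le\delta^3\le1$ by \eqref{eqn:tong}. The logarithm multiplying $\pi_T$ in \eqref{eqn:cor} is thus at most a constant times $1+\log(1/\phi)$. When $p\le3$,
\[
\phi^{2/(p+2)}\big(1+\log(1/\phi)\big)\le\phi^{2/5}\big(1+\log(1/\phi)\big)\le15\phi^{1/3}\le15\delta .\qedhere
\]
\end{proof}

\section{Conclusion and discussion}
\label{sec:conclude}
The domination of the LEnKF error covariance follows from an entrywise Gaussian estimate, a count of the entries near the truncation boundary, and a scalar telescoping sum. The Kalman form of the gain plays no part. The obstruction overlooked in the original statement is the loss of positivity under truncation, which can persist on an expander and is rare in Euclidean geometry. Two questions remain.
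\begin{enumerate}
\item We do not know whether, on grids, the constant $C'$ in Theorem \ref{thm:grid} can be removed or made independent of $V$. For $p\ge4$ and \eqref{eqn:tong} unchanged, our argument gives only the rate $\delta^{6/(p+2)}$, up to a logarithm.
\item As in \cite[Theorem 2.4]{Tong}, the stable localized structure is a hypothesis. The choice of gain matters for verifying it, and our argument says nothing about that problem.
\end{enumerate}

\end{document}
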